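\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Rad}{\operatorname{Rad}_{\Es}}

\title[Elementary groups via open subgroups]{Elementary totally disconnected locally compact groups via open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D05}

\begin{document}

\begin{abstract}
We give a short proof of Wesolek's permanence theorem for elementary totally disconnected locally compact groups. We show that the elementary groups arise from the compact ones by iterating a single rule: admit a group when each of its compact subsets normalizes an open subgroup already admitted. The rule refers only to open subgroups, so it passes directly to quotients and pulls back along continuous homomorphisms. The proof needs nothing beyond van Dantzig's theorem and general facts about topological groups. As an application, we recover the decomposition of a compactly generated group into elementary and topologically characteristically simple pieces.
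\end{abstract}

\maketitle

\section{Introduction}

Among the totally disconnected locally compact second countable (t.d.l.c.s.c.) groups, Wesolek \cite{W} singled out those that can be assembled from profinite and discrete pieces, and called them elementary. The class has become a standard part of the structure theory; see the exposition by Cesa and Le Ma\^{\i}tre \cite{CL}. Its usefulness rests on the permanence theorem \cite[Theorem 1.3]{W}, which says that it is closed under many more operations than those used to define it.

The hardest part of that theorem concerns quotients. Suppose $N$ is a cocompact elementary normal subgroup of $G$, and $L$ is another closed normal subgroup. The image of $N$ in $G/L$ need not be closed, so information about the quotients of $N$ does not apply directly. Wesolek overcomes this by a second transfinite induction, on commuting normal subgroups, which starts from his theory of the SIN-core. He gives another argument \cite[Theorem 4.19]{W} after developing the decomposition rank. That rank is defined by way of discrete residuals, and closures of images have to be controlled there too.

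We describe the class using open subgroups alone. Their images in quotients are open, and the difficulty disappears.

\subsection{Statement of results}

\begin{defn}[Wesolek]\label{def:E}
The class $\Es$ of \textbf{elementary groups} is the least class of t.d.l.c.s.c. groups containing every t.d.l.c.s.c. group $G$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $G$ is profinite or discrete;
\item $G$ has a closed normal subgroup $N\in\Es$ with $G/N$ profinite or discrete;
\item $G$ is the union of an increasing sequence of open subgroups in $\Es$.
\end{enumerate}
\end{defn}

Our aim is a new proof of the following theorem.

\begin{thm}[Wesolek {\cite[Theorem 1.3]{W}}]\label{thm:main}
A t.d.l.c.s.c. group $G$ is elementary in each of the following cases.
\begin{enumerate}[(1)]
\item $G$ has a closed normal subgroup $N$ with $N$ and $G/N$ elementary.
\item $G$ admits a continuous injective homomorphism to an elementary group; for instance, $G$ is a closed subgroup of one.
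\item $G$ is the quotient of an elementary group by a closed normal subgroup.
\item $G$ is residually elementary; for instance, $G$ is an inverse limit of elementary groups.
\item $G$ is a quasi-product of elementary groups.
\item $G$ is a local direct product of elementary groups.
\item $G$ has an increasing sequence $(C_i)$ of elementary closed subgroups whose normalizers are open and whose union is dense.
\end{enumerate}
\end{thm}

The new ingredient is a characterization of $\Es$.

\begin{thm}\label{thm:char}
The class $\Es$ is the least class of t.d.l.c.s.c. groups that contains the compact ones and obeys the following rule: if every compact subset of $G$ normalizes an open subgroup in the class, then $G$ is in the class.
\end{thm}

Given Theorem~\ref{thm:char}, part (3) holds because the rule visibly passes to quotients. Parts (1) and (2) follow together by pulling the rule back, and the other parts are short deductions. We use no SIN-cores, quasi-centres, discrete residuals, trees, Cayley--Abels graphs or ordinal arithmetic, and we assume no result about elementary groups.

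\begin{rmk}
We have not found Theorem~\ref{thm:char} in the literature, but it has close relatives. Elementary groups were characterized through discrete residuals in \cite[Theorem 4.7]{W} and \cite[Proposition 6.2.2]{CRW}. Reid \cite{R1} studies the open subgroups normalized by a compactly generated group, and in \cite{R2} he defines a larger class by a well-foundedness condition on compactly generated open subgroups. Our key step, Lemma~\ref{lem:key}, is the analogue of the fact that cocompact extensions preserve the decomposition rank of a non-trivial group \cite[Lemma 3.10]{RW2}; compare also \cite[Lemma 4.16]{W}. Lemma~\ref{lem:filter} is a form of a result of Caprace and Monod \cite[Proposition 2.5]{CM}, and we prove it directly. The deductions of (4), (6) and (7) follow the lines of \cite{W}.
\end{rmk}

\subsection{Structure of the paper}
Section~\ref{sec:gen} fixes conventions and proves one compactness lemma. Theorem~\ref{thm:char} is proved in Section~\ref{sec:char}, and Theorem~\ref{thm:main} in Section~\ref{sec:perm}. Section~\ref{sec:app}, which is not needed for either theorem, derives the structure theorems \cite[Theorems 1.5 and 1.6]{W}. The rank estimates and the other theorems of \cite{W} are not treated here.

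\section{Generalities on totally disconnected locally compact groups}\label{sec:gen}

\subsection{Notations}
From now on, groups are t.d.l.c.s.c. and quotients are taken by closed normal subgroups. For subsets $A,B$ of a group, put $A^B:=\{bab^{-1}\mid a\in A,\ b\in B\}$. A set $K$ \textbf{normalizes} a subgroup $O$ if $kOk^{-1}=O$ for all $k\in K$.

A group $G$ is \textbf{residually elementary} if the closed normal subgroups with elementary quotient have trivial intersection. It is a \textbf{quasi-product} of closed normal subgroups $N_1,\dots,N_m$ if the multiplication map $N_1\times\dots\times N_m\to G$ is injective with dense image. Given groups $G_i$ with compact open subgroups $U_i$, for $i\geq0$, their \textbf{local direct product} is the increasing union of the groups
\[
S_n:=\prod_{i<n}G_i\times\prod_{i\geq n}U_i ,
\]
where each $S_n$ carries the product topology and is declared open.

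\subsection{Basic theory}
We use the following standard facts; see \cite[\S\S5 and 7]{HR}. By van Dantzig's theorem, the compact open subgroups of $G$ form a basis at $1$. Each of them is profinite, so it has a basis at $1$ of open normal subgroups. By second countability, $G$ is the union of an increasing sequence of compactly generated open subgroups. Quotient maps are open. Hence each compact subset of $G/N$ lies in the image of a compact subset of $G$, and $ON/N\simeq O/(O\cap N)$ for each open subgroup $O$. Finally, the normal core of an open subgroup of finite index is open.

\subsection{Normal subgroups}
A non-empty family of subgroups is \textbf{filtering} if the intersection of any two members contains a member.

\begin{lem}\label{lem:filter}
Let $\Fc$ be a filtering family of closed normal subgroups of $G$ with trivial intersection. If $K\subseteq G$ is compact and $U$ is a compact open subgroup, then $K$ normalizes $N\cap U$ for some $N\in\Fc$.
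\end{lem}

\begin{proof}
We may assume $K=K^{-1}$. The set $U^K\setminus U$ is compact and disjoint from $\bigcap\Fc$, so it is disjoint from some $N\in\Fc$. Then $(N\cap U)^K\subseteq N\cap U^K\subseteq N\cap U$.
\end{proof}

\section{A characterization of elementary groups}\label{sec:char}

Let $\Ws_0$ be the class of compact groups. For an ordinal $\alpha>0$, let $\Ws_\alpha$ consist of the groups $G$ such that
\begin{center}
every compact subset of $G$ normalizes an open subgroup in $\bigcup_{\beta<\alpha}\Ws_\beta$.
\end{center}
Put $\Ws:=\bigcup_\alpha\Ws_\alpha$. This class obeys the rule in Theorem~\ref{thm:char}, since any set of ordinals is bounded. By induction on $\alpha$, it lies in every class that contains the compact groups and obeys the rule. Theorem~\ref{thm:char} thus asserts that $\Es=\Ws$.

\begin{lem}\label{lem:her}
Open subgroups and quotients of a group $G\in\Ws_\alpha$ belong to $\Ws_\alpha$.
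\end{lem}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being clear. Let $\alpha>0$. A compact set $K\subseteq G$ normalizes an open subgroup $O\in\Ws_\beta$ for some $\beta<\alpha$. If $K$ lies in an open subgroup $H$, then $K$ normalizes the open subgroup $O\cap H$ of $H$. If $\pi:G\to G/N$ is a quotient map, then $\pi(K)$ normalizes the open subgroup $\pi(O)\simeq O/(O\cap N)$ of $G/N$. Both subgroups are in $\Ws_\beta$ by induction. As every compact subset of $G/N$ lies in some $\pi(K)$, both $H$ and $G/N$ are in $\Ws_\alpha$.
\end{proof}

\begin{lem}\label{lem:key}
Suppose $G=NU$, where $N$ is a closed normal subgroup and $U$ is a compact open subgroup. If $N\in\Ws_\alpha$, then $G\in\Ws_\alpha$.
\end{lem}

\begin{proof}
We again use induction on $\alpha$. If $\alpha=0$, then $G$ is compact. Let $\alpha>0$, and let $K\subseteq G$ be compact. Choose a finite symmetric set $F\subseteq N$ with $K\subseteq FU$. The compact set $F^U\subseteq N$ normalizes an open subgroup $L$ of $N$ with $L\in\Ws_\beta$ for some $\beta<\alpha$. Put
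\[
M:=\bigcap_{u\in U}uLu^{-1}.
\]
Then $U$ normalizes $M$, and so does $F$, since it normalizes each $uLu^{-1}$. For some open normal subgroup $W$ of $U$, the group $L$ contains $N\cap W$. As $U$ normalizes $N\cap W$, this subgroup lies in $M$. Hence $M$ is open in $N$, and $M\in\Ws_\beta$ by Lemma~\ref{lem:her}.

For $f\in F$, the map $v\mapsto fvf^{-1}v^{-1}$ is continuous from $U$ to $N$ and sends $1$ to $1$. Since $M$ is open in $N$, there is an open normal subgroup $V$ of $U$ such that
\[
fvf^{-1}\in Mv\qquad\text{for all }f\in F\text{ and }v\in V.
\]
The open subgroup $MV$ of $G$ is therefore normalized by $F$. It is also normalized by $U$, and hence by $K$. By induction, $MV\in\Ws_\beta$. Thus $G\in\Ws_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
For $\Es\subseteq\Ws$, we check that $\Ws$ satisfies the three clauses of Definition~\ref{def:E}. It contains the profinite groups. By the rule, it contains each group with an open normal subgroup in $\Ws$. This covers discrete groups and extensions with discrete quotient. Suppose $N\in\Ws$ is a closed normal subgroup of $G$ with $G/N$ profinite, and take a compact open subgroup $U$ of $G$. Then $NU$ has finite index and lies in $\Ws$ by Lemma~\ref{lem:key}. Its normal core is open in $G$ and lies in $\Ws$ by Lemma~\ref{lem:her}, so $G\in\Ws$. Finally, if $G$ is an increasing union of open subgroups in $\Ws$, then each compact set lies in one of them, and so normalizes it.

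For the converse, we show $\Ws_\alpha\subseteq\Es$ by induction, the case $\alpha=0$ being (i). Let $G\in\Ws_\alpha$ with $\alpha>0$, and let $H=\grp{K}$ be an open subgroup with $K$ compact. The set $K$ normalizes an open subgroup $O\in\Ws_\beta$ for some $\beta<\alpha$. The group $O\cap H$ is open and normal in $H$, and it is elementary by Lemma~\ref{lem:her} and induction. So $H\in\Es$ by (ii), and $G\in\Es$ by (iii).
\end{proof}

\begin{rmk}
The last paragraph uses (ii) only with a discrete quotient. Extensions with profinite quotient can therefore be omitted from Definition~\ref{def:E}.
\end{rmk}

\section{Permanence properties}\label{sec:perm}

\begin{prop}\label{prop:pull}
Let $\psi:G\to Q$ be a continuous homomorphism. If $Q$ and $\ker\psi$ are elementary, then so is $G$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:char}, $Q\in\Ws_\alpha$ for some $\alpha$, and it suffices to show that each compact $K\subseteq G$ normalizes an elementary open subgroup. We use induction on $\alpha$.

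If $\alpha=0$, the open normal subgroups of $Q$ pull back to a filtering family of open normal subgroups of $G/\ker\psi$ with trivial intersection. By Lemma~\ref{lem:filter}, the image of $K$ normalizes a compact open subgroup of $G/\ker\psi$. The preimage of this subgroup in $G$ is open, normalized by $K$, and elementary by (ii).

If $\alpha>0$, then $\psi(K)$ normalizes an open subgroup $O\in\Ws_\beta$ of $Q$ for some $\beta<\alpha$. The open subgroup $\psi^{-1}(O)$ is normalized by $K$. It is elementary by induction, applied to the restriction $\psi^{-1}(O)\to O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are special cases of Proposition~\ref{prop:pull}. Part (3) is Lemma~\ref{lem:her} together with Theorem~\ref{thm:char}.

\smallskip
(4) Let $\Fc$ be the family of closed normal subgroups of $G$ with elementary quotient, so that $\bigcap\Fc=\{1\}$. For $M,N\in\Fc$, the group $M/(M\cap N)$ injects continuously into $G/N$. It is elementary by (2), so $G/(M\cap N)$ is elementary by (1). Thus $\Fc$ is filtering.

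Let $H$ be a compactly generated open subgroup of $G$, and $U$ a compact open subgroup of $H$. Lemma~\ref{lem:filter} gives $N\in\Fc$ with $N\cap U$ normal in $H$. The kernel $N\cap H$ of $H\to G/N$ then has a compact open normal subgroup, so it is elementary. Hence $H\in\Es$ by Proposition~\ref{prop:pull}, and $G\in\Es$ by (iii).

If $G$ is an inverse limit of elementary groups, the kernels of the coordinate projections have trivial intersection, and they lie in $\Fc$ by (2). So $G$ is residually elementary.

\smallskip
(5) We assume only that $N_1,N_2,\dots$ is a finite or infinite sequence of elementary closed normal subgroups generating a dense subgroup of $G$. Let $G_0$ be a compact open subgroup, and define open subgroups $G_j:=N_jG_{j-1}$. Since $G_j/N_j\simeq G_{j-1}/(G_{j-1}\cap N_j)$, parts (3) and (1) show inductively that each $G_j$ is elementary. Their union is a dense open subgroup, so it equals $G$, and (iii) applies.

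\smallskip
(6) Each of the open subgroups $S_n$ is a finite direct product of elementary groups, hence elementary by (1). Now apply (iii).

\smallskip
(7) Let $K\subseteq G$ be compact and $U$ a compact open subgroup. Put $X:=U(K\cup K^{-1}\cup\{1\})U$ and $H:=\grp{X}=\bigcup_{n\geq1}X^n$. The set $X$ is a finite union of left cosets of $U$, and by density some $C:=C_i$ meets all of them. So $X=FU$, where $F:=C\cap X$. Since $UX=X$, we have $X^{n+1}=FX^n$, and hence $X^n=F^nU$. Therefore $H=(C\cap H)U$.

The subgroup $V:=U\cap N_G(C)$ is compact and open, so $(C\cap H)V$ is an open subgroup of finite index in $H$. It is elementary by (2) and (ii). Its normal core in $H$ is open, normalized by $K$, and elementary by (2). Thus $G\in\Es$ by Theorem~\ref{thm:char}.
\end{proof}

\section{Application: Structure theorems}\label{sec:app}

The same tools yield the structure theorems of \cite{W} without further citation. The ideas in this section are known. Lemma~\ref{lem:min} adapts the treatment of minimal normal subgroups in \cite{CM}. The count in Theorem~\ref{thm:dec} is a coset version of the degree argument of \cite{W}, credited there to Trofimov and developed in \cite{RW1}.

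\subsection{The elementary radical and residual}

\begin{prop}[{\cite[Theorem 1.5]{W}}]
Every group $G$ has a largest elementary closed normal subgroup $\Rad(G)$, and a smallest closed normal subgroup with elementary quotient.
\end{prop}

\begin{proof}
Let $R$ be the closure of the subgroup generated by all elementary closed normal subgroups. By second countability, countably many of them generate a dense subgroup of $R$. So $R$ is elementary by the proof of Theorem~\ref{thm:main}(5). For the second claim, apply Theorem~\ref{thm:main}(4) to the quotient of $G$ by the intersection of all closed normal subgroups with elementary quotient.
\end{proof}

The radical is characteristic, and $G/\Rad(G)$ has trivial radical by Theorem~\ref{thm:main}(1).

\subsection{Compactly generated groups}

\begin{lem}\label{lem:min}
Let $Q\neq\{1\}$ be compactly generated with $\Rad(Q)=\{1\}$. Then the set of minimal non-trivial closed normal subgroups of $Q$ is finite and non-empty. Its members are non-elementary and topologically characteristically simple, and the closed subgroup they generate is their quasi-product.
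\end{lem}

\begin{proof}
A group with a compact open normal subgroup is elementary, so no non-trivial closed normal subgroup of $Q$ has one. In particular, none is abelian. Lemma~\ref{lem:filter}, applied to a compact generating set, now shows that every filtering family of non-trivial closed normal subgroups has non-trivial intersection. Minimal ones therefore exist by Zorn's lemma. They are non-elementary, and minimality makes them topologically characteristically simple. Distinct ones intersect trivially, so they commute.

Suppose there are infinitely many, say $N_1,N_2,\dots$, and put $M_k:=\overline{\grp{N_j\mid j\geq k}}$. Then $Z:=\bigcap_kM_k$ is non-trivial. As $Z\leq M_{j+1}$, it centralizes $N_j$ for every $j$. Hence $Z$ is central in $M_1$ and so abelian, a contradiction.

Let $N_1,\dots,N_m$ be the full list. If $x_1\cdots x_m=1$ with $x_i\in N_i$, then each $x_i$ lies in the centre of $N_i$. This centre is an abelian closed normal subgroup of $Q$, so it is trivial. The multiplication homomorphism is thus injective.
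\end{proof}

\begin{thm}[{\cite[Theorem 1.6]{W}}]\label{thm:dec}
A compactly generated group $G$ has closed characteristic subgroups $\{1\}=H_0\leq\dots\leq H_n$ with the following properties. The quotient $G/H_n$ is elementary, and each $H_{k+1}/H_k$, modulo its elementary radical, is a quasi-product of a finite positive number of non-elementary topologically characteristically simple groups.
\end{thm}

\begin{proof}
Suppose $H_k$ is defined, and stop if $G/H_k$ is elementary. Otherwise define $R$ by $R/H_k=\Rad(G/H_k)$, and let $H_{k+1}/R$ be the quasi-product that Lemma~\ref{lem:min} gives in $G/R$. Then $H_{k+1}$ is closed and characteristic. The radical of $H_{k+1}/H_k$ is normal in $G/H_k$, so it equals $R/H_k$. The factor $H_{k+1}/H_k$ therefore has the required form, and it is non-elementary by Theorem~\ref{thm:main}(2) and (3).

It remains to see that the process stops. Fix a compact open subgroup $U$ and a compact symmetric generating set $X$ with $U\subseteq X=UXU$. For a closed normal subgroup $N$, let $c(N)$ be the number of left cosets of $UN$ that meet $X$. This is a positive integer, and $c(M)\leq c(N)$ when $N\leq M$.

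Suppose $N\leq M$ and $c(M)=c(N)$. For $x\in X$ and $m\in U\cap M$, the elements $x$ and $mx$ of $X$ lie in the same left coset of $UM$, hence in the same left coset of $UN$. So
\[
x^{-1}mx\in UN\cap M=(U\cap M)N.
\]
Thus $(U\cap M)N$ is normal in $G$. Its image in $M/N$ is compact, open and normal, so $M/N$ is elementary. It follows that $c(H_{k+1})<c(H_k)$ at every step, and the process stops.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CM} P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

\bibitem{CRW} P.-E. Caprace, C. D. Reid and P. Wesolek, \emph{Approximating simple locally compact groups by their dense locally compact subgroups}, arXiv:1706.07317.

\bibitem{CL} M. Cesa and F. Le Ma\^{\i}tre, \emph{Elementary totally disconnected locally compact groups, after Wesolek}, in: New directions in locally compact groups, London Math. Soc. Lecture Note Ser. 447, Cambridge University Press, 2018.

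\bibitem{HR} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis, Vol. I}, 2nd ed., Springer, 1979.

\bibitem{R1} C. D. Reid, \emph{Distal actions on coset spaces in totally disconnected, locally compact groups}, arXiv:1610.06696.

\bibitem{R2} C. D. Reid, \emph{A class of well-founded totally disconnected locally compact groups}, arXiv:2108.02952.

\bibitem{RW1} C. D. Reid and P. R. Wesolek, \emph{The essentially chief series of a compactly generated locally compact group}, Math. Ann. \textbf{370} (2018), 841--861; arXiv:1509.06593.

\bibitem{RW2} C. D. Reid and P. R. Wesolek, \emph{Dense normal subgroups and chief factors in locally compact groups}, Proc. Lond. Math. Soc. (3) \textbf{116} (2018), 760--812; arXiv:1601.07317.

\bibitem{W} P. Wesolek, \emph{Elementary totally disconnected locally compact groups}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1387--1434; arXiv:1405.4851.

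\end{thebibliography}

\end{document}
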